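\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cube}{Cube}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
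\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The category of bounded $W_n$-modules]{The category of bounded weight modules of the Lie algebra of vector fields on $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the category $\B$ of weight modules with bounded multiplicities over the Lie algebra $W_n$ of polynomial vector fields. The main tool is a localization theorem: up to trivial modules, a $W_n$-module killed by differentiators is the same as a module over the Weyl algebra with a commuting smooth action of $W_n$. We deduce that the blocks of $\B$ are parametrized by $(\C/\Z)^{n+1}$ and that each block, modulo trivial modules, is a category of cubes in Rudakov's category. The injective envelope of every nontrivial simple module is realized through twisted differential forms on a jet space. For $n\geq 2$ we compute the Ext-quiver of every block with non-integral highest weights.

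\medskip\noindent 2020 MSC: 17B66, 17B10, 17B56

\noindent Keywords and phrases: Lie algebra of vector fields, weight module, localization, block, injective module.
\end{abstract}

\maketitle

\section*{Introduction}

The basic representations of the Lie algebra $W_n$ of polynomial vector fields on $\C^n$ are the spaces of tensor fields. A.~Rudakov \cite{Ru} proved that their duals account for all simple modules supported at a point. We denote by $\cO$ the category of finitely generated modules of this kind. Tensor fields have many non-split extensions. These were computed on the line by B.~Feigin and D.~Fuks \cite{FF}, and for symmetric contravariant tensors in any dimension by P.~Lecomte and V.~Ovsienko \cite{LO}.

The simple weight $W_n$-modules with finite multiplicities are now classified. The case $n=1$ is due to O.~Mathieu \cite{M}, and the possible supports were found by I.~Penkov and V.~Serganova \cite{PS}. The simple bounded modules were determined by A.~Cavaness and D.~Grantcharov \cite{CG} for $n=2$, and by Y.~Xue and R.~L\"u \cite{XL} for all $n$. Grantcharov and Serganova \cite{GS4} then removed the boundedness assumption.

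Much less is known about modules that are not simple. The study of the whole category $\B$ of bounded $W_n$-modules was proposed in \cite{CG}. The authors expected its indecomposable injectives to be realized in twisted functions and differential forms, as happens for $\mathfrak{sl}_{n+1}$ \cite{GS2,GS3}. We know of three kinds of partial results. For the Virasoro algebra, C.~Martin and A.~Piard \cite{MP} described the indecomposable bounded modules with multiplicities at most two. Modules with a compatible action of the polynomial algebra are well understood \cite{XL,BIN}, but they miss the de Rham differential and many extensions. Finally, in work that began with \cite{ZL}, G.~Liu and Y.~Zhao relate Whittaker and cuspidal modules, on which the constant vector fields are invertible, to an analogue of a finite $W$-algebra.

In this paper we describe $\B$ for all $n$. The results are collected in Theorem \ref{th-main}. The blocks are indexed by pairs $(\nu,s)\in(\C/\Z)^n\times\C/\Z$. Modulo trivial modules, a block consists of cubes in a block of $\cO$, with one direction for each integral coordinate of $\nu$. The two arrows on an edge compose to the nilpotent part of the Cartan subalgebra. In particular, a cuspidal block is a block of Rudakov's category modulo trivial modules. The injective envelope of a nontrivial simple module consists of twisted top forms, modulo exact ones, on the space of jets of \'etale maps $\C^n\to\C^n$, with a correction by trivial modules for one family. This confirms the expectation of \cite{CG} for all indecomposable injectives but one. For $n\geq2$ we also find all extensions between tensor modules with non-integral highest weights (Theorem \ref{th-ext}). This is a higher-dimensional counterpart of the Feigin--Fuks theorem.

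Everything rests on a localization theorem (Theorem \ref{th-loc}), which involves no weights. It separates a $W_n$-module into a $D$-module, which records where the module lives, and a module at a point, which records its tensor type. The theorem applies to every module killed by the differentiators of Y.~Billig and V.~Futorny \cite{BF}, and so to every weight module of finite length with finite multiplicities.

The constructions in its proof have known sources. After a change of variables, our $D$-modules are Lie$^*$ modules in the sense of A.~Beilinson and V.~Drinfeld \cite{BD}, or conformal modules (see \cite{BDK}), and our functor $T$ is their de Rham functor $h$. The inverse functor is a variant of the $A$-cover of \cite{BF}. The change of variables is modelled on the tensor product decomposition in \cite{XL,BIN}. In one variable, differentiators have been used to pass to conformal objects in work on superconformal algebras \cite{Bi,CLY}.

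Three things are not done here. The block containing the trivial module is described only modulo that module. The injective envelope of the trivial module is not constructed. The Ext-quiver is not computed for integral highest weights.

Section 2 recalls what we need about the Weyl algebra, Rudakov's category and tensor modules. Section 3 proves the localization theorem. Blocks and injectives are treated in Section 4, and extensions in Section 5.

\section{Notation and Conventions}

We work over $\C$ and put $\N=\Z_{\geq0}$. Let $A=\C[x_1,\dots,x_n]$, $\partial_i=\partial/\partial x_i$ and $W=W_n=\bigoplus_i A\partial_i$. The span of the $x^\alpha\partial_i$ with $|\alpha|=k+1$ is denoted by $W^k$, and $W^{\geq k}=\bigoplus_{j\geq k}W^j$. The Lie algebra $W$ is perfect and is generated by $W^{-1}$, $W^1$ and $W^2$. For $n\geq2$, the subalgebra $W^{\geq1}$ is generated by $W^1$.

We identify $W^0$ with $\gl_n$ by $E_{ij}=x_i\partial_j$. Weights are taken with respect to the span $\h$ of the $x_i\partial_i$. They are elements of $\C^n$, whose standard basis is $\varepsilon_1,\dots,\varepsilon_n$. The Euler field $\sum_i x_i\partial_i$ acts on a vector of weight $\lambda$ by $|\lambda|=\sum_i\lambda_i$.

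A weight $\lambda$ is \emph{dominant} if all $\lambda_i-\lambda_{i+1}$ lie in $\N$. Then $V_\lambda$ denotes the simple finite-dimensional $\gl_n$-module of highest weight $\lambda$. The weights $\omega_k=\varepsilon_1+\dots+\varepsilon_k$, $0\leq k\leq n$, are called \emph{exceptional}, and $\det=V_{\omega_n}$. For $\nu\in(\C/\Z)^n$ we put $\Int(\nu)=\{i\mid\nu_i=0\}$.

The Weyl algebra $D$ is generated by $y_1,\dots,y_n$ and $p_i=\partial/\partial y_i$. We put $\U=D\otimes U(W)$, so that $D$ and $W$ commute in $\U$.

\section{Preliminaries}

\subsection{Trivial and reduced modules}

A module over $W$ or $\U$ is \emph{trivial} if $W$ acts on it by zero. As $W$ is perfect, an extension of trivial modules is trivial. A morphism with trivial kernel and cokernel is called a \emph{weak isomorphism}.

Let $\mathcal K$ be a category of modules closed under subquotients and finite sums. Its Serre quotient by the trivial modules, denoted by $\overline{\mathcal K}$, is obtained by inverting the weak isomorphisms. We have
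\begin{equation}\label{eq-hom}
\Hom_{\overline{\mathcal K}}(N,N')=\Hom(WN,N'/(N')^W).
\end{equation}
We call $N$ \emph{reduced} if $WN=N$ and $N^W=0$. Every $N$ is isomorphic in $\overline{\mathcal K}$ to the reduced module $N^\red=WN/(WN)^W$. By \eqref{eq-hom}, $\overline{\mathcal K}$ is equivalent to the full subcategory of reduced objects of $\mathcal K$. Its simple objects are the nontrivial simple modules.

For a $W$-module $Y$, let $Y^+$ be the module of $1$-cocycles $Z^1(W,Y/Y^W)$.

\begin{lemma}\label{lem-plus}
\begin{itemize}
\item[(i)] $\Hom_W(N,Y^+)=\Hom_W(WN,Y/Y^W)$ for every $W$-module $N$.
\item[(ii)] If $Y$ is a weight module, then so is $Y^+$. If in addition no weight of $Y$ lies in $\Z^n$, or some $\partial_i$ acts bijectively on $Y$, then $Y^+=Y$.
\end{itemize}
\end{lemma}

\begin{proof}
The module $Y_0=Y/Y^W$ embeds in $Y^+$ as the coboundaries, and $X\cdot c=c(X)$ for $X\in W$, $c\in Y^+$. So $Y^+$ has no invariants and $Y^+/Y_0$ is trivial. A map $f:WN\to Y_0$ extends uniquely to $N$, by sending $v$ to the cocycle $X\mapsto f(Xv)$. This proves (i).

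In (ii), $\h$ acts locally finitely on $Y^+$. The nilpotent part of an element of $\h$ is an endomorphism that factors through $Y^+/Y_0$, so it is zero. If $Y$ has no weight in $\Z^n$, then $Y^W=0$, and the part of $Y^+$ with weights in $\Z^n$ is a trivial submodule, hence zero. Suppose that $\partial_i$ is bijective on $Y$. Then $Y^W=0$, and any $c\in Y^+$ can be changed by an element of $Y$ so that $\partial_ic=0$. Each $Xc\in Y$ is then killed by a power of $\partial_i$. Thus $Wc=0$ and $c=0$.
\end{proof}

\subsection{Weight modules of the Weyl algebra}\label{ss-weyl}

A $D$-module $Q$ is a \emph{generalized weight module} if the $y_ip_i$ act on it locally finitely. The nilpotent part $\eta_i$ of $y_ip_i$ is then an endomorphism of $Q$. If all $\eta_i$ vanish, $Q$ is a \emph{weight module}.

Fix $\nu\in(\C/\Z)^n$, and lift it to $\C^n$ so that $\nu_i=0$ for $i\in\Int(\nu)$. Suppose that the weights of $Q$ lie in $\nu+\Z^n$. For $J\subset\Int(\nu)$, let $Q_J$ be the generalized weight space of weight $\nu-\sum_{i\in J}\varepsilon_i$. The maps $y_i$ and $p_i$ between adjacent generalized weight spaces are bijective unless the $i$th coordinates of the two weights are $0$ and $-1$. This gives the following standard fact (see \cite{BBF}).

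\begin{proposition}\label{prop-weyl}
The functor $Q\mapsto(Q_J)$ is an equivalence onto the category of families of $\C[\eta_1,\dots,\eta_n]$-modules, with all $\eta_i$ locally nilpotent, that are equipped with homomorphisms
$$p_i:Q_J\to Q_{J\cup\{i\}},\qquad y_i:Q_{J\cup\{i\}}\to Q_J\qquad(i\in\Int(\nu)\setminus J)$$
such that maps with different indices commute and $p_iy_i=\eta_i$, $y_ip_i=\eta_i$.
\end{proposition}

The simple objects are the modules $P(\nu,J)=P_1\otimes\dots\otimes P_n$. We also need the larger modules $\widetilde P(\nu,J)=\widetilde P_1\otimes\dots\otimes\widetilde P_n$. The factors are as follows.
$$
\begin{array}{l|l|l}
 & P_i & \widetilde P_i\\ \hline
i\notin\Int(\nu) & y_i^{\nu_i}\C[y_i^{\pm1}] & y_i^{\nu_i}\C[y_i^{\pm1},\log y_i]\\
i\in\Int(\nu)\setminus J & \C[y_i] & \C[y_i^{\pm1},\log y_i]\\
i\in J & \C[y_i^{\pm1}]/\C[y_i] & \C[y_i^{\pm1},\log y_i]/\C[y_i]
\end{array}
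$$
In the family attached to $\widetilde P(\nu,J)$, the space at $J$ is $\C[\log y_1,\dots,\log y_n]$ with $\eta_i=\partial/\partial\log y_i$, and every arrow pointing towards $J$ is bijective. Therefore, for any vector space $N$,
\begin{equation}\label{eq-injD}
\Hom_D(Q,\widetilde P(\nu,J)\otimes N)=\Hom_\C(Q_J,N).
\end{equation}
Note that $p_i$ is bijective on $\widetilde P(\nu,J)$ unless $i\in\Int(\nu)\setminus J$. We write $\delta=P(0,\{1,\dots,n\})$. This module is free over $\C[p_1,\dots,p_n]$ on a vector killed by all $y_i$.

\subsection{Rudakov's category}

Let $\cO$ be the category of finitely generated $W$-modules on which $W^{\geq0}$ acts locally finitely. For dominant $\lambda$ put
$$M(\lambda)=U(W)\otimes_{U(W^{\geq0})}(V_\lambda\otimes{\det}^{-1}),$$
where $W^{\geq1}$ acts by zero on the inducing module. Let $L(\lambda)$ be the unique simple quotient of $M(\lambda)$.

\begin{theorem}[\cite{Ru}]\label{th-rud}
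If $\lambda$ is not exceptional, then $M(\lambda)$ is simple. The Koszul resolution of $\C$ over $\C[\partial_1,\dots,\partial_n]$ is an exact sequence of $W$-modules
$$0\to M(\omega_0)\to M(\omega_1)\to\dots\to M(\omega_n)\to\C\to0,$$
and $L(\omega_k)$ is the cokernel of the map into $M(\omega_k)$. In particular, $L(\omega_n)=\C$.
\end{theorem}

The grading by generalized eigenvalues of the Euler field shows that $\cO$ consists exactly of the $W$-modules of finite length with composition factors $L(\lambda)$. We have $\cO=\bigoplus_{s\in\C/\Z}\cO_s$, where the weights of the modules in $\cO_s$ have all coordinates in $s$.

On a module in $\cO$, the differences $x_i\partial_i-x_j\partial_j$ are diagonalizable. So all $x_i\partial_i$ have the same nilpotent part, which we denote by $\zeta$. It is an endomorphism of the identity functor of $\cO$, and hence of $\overline\cO$.

\subsection{Tensor modules and bounded modules}

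For a $D$-module $P$ and a $\gl_n$-module $V$, the \emph{tensor module} $T(P,V)$ is $P\otimes V$ with the action
\begin{equation}\label{eq-tensor}
(f\partial_i)(w\otimes v)=f(y)p_iw\otimes v+\sum_j(\partial_jf)(y)w\otimes E_{ji}v .
\end{equation}
We abbreviate $T(P,V_\lambda)$ to $T(P,\lambda)$. For $P=P(\nu,J)$ these are, up to notation, the generalized tensor modules of \cite{CG}.

\begin{theorem}[\cite{M,CG,XL,GS4}]\label{th-simple}
Every simple weight $W$-module with finite multiplicities is a subquotient of $T(P,V)$, for a simple weight $D$-module $P$ and a simple weight $\gl_n$-module $V$. If the multiplicities are bounded, $V$ can be taken finite-dimensional.
\end{theorem}

Let $\B$ be the category of weight $W$-modules of finite length with bounded multiplicities. Finite length is automatic for a bounded module whose weights lie in one coset of $\Z^n$ \cite[Proposition 3.1]{CG}. Injective modules are taken in the category $\Ind\B$ of modules that are unions of submodules from $\B$.

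\section{Localization of $W_n$-modules}

\subsection{Local modules}

The space $W\otimes W$ is a module over $A\otimes A$. Let $\dd\subset A\otimes A$ be the ideal of the diagonal.

\begin{definition}
A $W$-module $N$ is \emph{local} if for every $v\in N$ there is $k$ such that the map $X\otimes Z\mapsto XZv$ vanishes on $\dd^k(W\otimes W)$. If one $k$ serves for all $v$, we say that $N$ has \emph{order} $k$. The category of local modules is denoted by $\cL$.
\end{definition}

The images of $\dd^k(W\otimes W)$ in $U(W)$ are the differentiators of \cite{BF}. The next proof is a form of the main identity of that paper.

\begin{lemma}\label{lem-local}
Every weight module of finite length with finite multiplicities is local. In particular, $\B\subset\cL$.
\end{lemma}

\begin{proof}
In a tensor module, $(f\partial_a)(g\partial_b)(w\otimes v)$ involves only products of derivatives of $f$ and $g$ of total order at most $2$. So tensor modules have order $3$. By Theorem \ref{th-simple}, it suffices to show that an extension $N$ of two modules of order $k\geq2$ has order $4k$.

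Consider maps from $W^{\otimes4}$ to $\End N$. Let $\dd_{ij}$ be the diagonal ideal in the factors $i$ and $j$, and put $\mathfrak e=(\dd_{12}\dd_{14}\dd_{32}\dd_{34})^k$. The map $X_1X_2X_3X_4$ vanishes on $\dd_{12}^k\dd_{34}^kW^{\otimes4}$. The bracket vanishes on $\dd^2(W\otimes W)$, so $X_1X_3X_2X_4$ vanishes on $\mathfrak eW^{\otimes4}$. The ideal $\mathfrak e$ is stable under $1\leftrightarrow3$ and under $2\leftrightarrow4$. Hence $[X_1,X_3][X_2,X_4]$ vanishes on $\mathfrak eW^{\otimes4}$ as well. Now
$$[x_af\partial_a,g\partial_a]-[f\partial_a,x_ag\partial_a]=-2fg\partial_a .$$
So for $G\in\mathfrak e$, the map $[X_1,X_3]\otimes[X_2,X_4]$ sends
$$G\,(x_a^{(1)}-x_a^{(3)})(x_b^{(2)}-x_b^{(4)})\,\partial_a\otimes\partial_b\otimes\partial_a\otimes\partial_b$$
to $4\bar G\,\partial_a\otimes\partial_b$. Here $\bar G$ is the restriction of $G$ to $x^{(3)}=x^{(1)}$, $x^{(4)}=x^{(2)}$. These restrictions exhaust $\dd^{4k}$.
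\end{proof}

\subsection{The functor $T$}

Let $\cS$ be the category of $\U$-modules in which every vector is killed by $W^{\geq k}$ for some $k$. We regard the expressions $f(x,y)\partial_i$ as elements of $\C[y]\otimes W\subset\U$. The automorphism $\theta=\exp\ad(\sum_jy_j\partial_j)$ of $\U$ is given by
$$\theta(y_i)=y_i,\qquad\theta(p_i)=p_i-\partial_i,\qquad\theta(f(x)\partial_i)=f(x+y)\partial_i .$$

\begin{definition}
For $\M\in\cS$, put $T(\M)=\M/\sum_j(p_j-\partial_j)\M$, and let $X\in W$ act on $T(\M)$ by $\theta(X)$.
\end{definition}

For a $D$-module $P$ and $N\in\cO$ we have
\begin{equation}\label{eq-T}
T(P\otimes M(\lambda))\simeq T(P,\lambda),\qquad T(\delta\otimes N)\simeq N .
\end{equation}
Indeed, $M(\lambda)$ is free over $\C[\partial]$, so the first module is $P\otimes V_\lambda\otimes\det^{-1}$ as a vector space. The constant and linear terms of the Taylor expansion of $f(x+y)$ in $x$ give \eqref{eq-tensor}. The twist by $\det$ comes from $p_if=fp_i+\partial_if$. The second isomorphism follows from the description of $\delta$ in \S\ref{ss-weyl}.

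Put $\xi_{\alpha,i}=(x-y)^\alpha\partial_i$, so that $\theta(\xi_{\alpha,i})=x^\alpha\partial_i$. Twisting by $\theta$ identifies $\cS$ with the category $\cS'$ of $\U$-modules in which each vector is killed by almost all $\xi_{\alpha,i}$. It preserves trivial modules, and it turns $T$ into the functor $\M\mapsto\M/p\M$, where $p\M=\sum_jp_j\M$. \emph{Until the end of the proof of Theorem \ref{th-loc} we work with $\cS'$.}

On every $\M\in\cS'$ we define the operators
$$S_i=\sum_{\alpha\in\N^n}\frac{(-p)^\alpha}{\alpha!}\,\xi_{\alpha,i}.$$
The sum is finite on each vector, and $S_i$ commutes with all morphisms.

\begin{lemma}\label{lem-S}
Let $\M\in\cS'$, $m\in\M$ and $f\in A$.
\begin{itemize}
\item[(i)] $S_i$ vanishes on $p\M$.
\item[(ii)] $f(y)S_im\equiv(f\partial_i)m$ modulo $p\M$.
\item[(iii)] $Wm\subset\sum_{i,\beta}D\,S_iy^\beta m$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\xi_{\alpha,i}p_j=p_j\xi_{\alpha,i}+\alpha_j\xi_{\alpha-\varepsilon_j,i}$, so the sum $S_ip_j$ telescopes to zero. This is (i). Modulo $pD$ we have $f(y)(-p)^\alpha\equiv(\partial^\alpha f)(y)$, so (ii) is Taylor's formula.

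For (iii), put $S_{\beta,i}=\sum_\alpha\frac{(-p)^\alpha}{\alpha!}\xi_{\alpha+\beta,i}$. Then $[y_j,S_{\beta,i}]=S_{\beta+\varepsilon_j,i}$, so $S_{\beta,i}\in\C[y]S_i\C[y]$. By binomial inversion,
$$\xi_{\beta,i}m=\sum_\alpha\frac{p^\alpha}{\alpha!}S_{\alpha+\beta,i}m .$$
Every element of $W$ is a $\C[y]$-linear combination of the $\xi_{\beta,i}$, and (iii) follows.
\end{proof}

\subsection{The localization theorem}

\begin{theorem}\label{th-loc}
The functor $T$ maps $\cS$ to $\cL$ and induces an equivalence $\overline\cS\simeq\overline\cL$.
\end{theorem}

\begin{proof}
Let $\mathfrak m\subset\C[x,y]$ be the ideal generated by the $x_j-y_j$, and put $\mathfrak n_k=\sum_i\mathfrak m^k\partial_i$. The bracket of $\mathfrak n_{k+1}$ with $\C[y]\otimes W$, with $y_j$ or with $p_j$ lies in $\mathfrak n_k$.

\medskip\noindent{\it Step 1: $T(\M)$ is local.} Suppose that $\mathfrak n_km=0$. The linear map
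$$\C[x,x',y]\to\M,\qquad f(x)g(x')h(y)\mapsto h(y)(f\partial_a)(g\partial_b)m,$$
kills the $k$th power of the ideal $(x'-y)$. Commuting the two vector fields, we see that it kills the $(k+1)$st power of the ideal $(x-y)$. So it kills the $2k$th power of $(x-x')$. Thus $\M$ is a local $W$-module, and so is its quotient $T(\M)$.

\medskip\noindent{\it Step 2: the functor $R$.} For $N\in\cL$, make $\Hom_\C(A,N)$ into a $\U$-module by
$$(y_j\phi)(f)=\phi(x_jf),\qquad(p_j\phi)(f)=-\phi(\partial_jf),\qquad(X\phi)(f)=X\phi(f).$$
The elements killed by some $\mathfrak n_k$ form a submodule $R(N)\in\cS'$. There are natural homomorphisms
$$\iota:\M\to RT(\M),\quad\iota(m)(f)=\overline{f(y)m},\qquad\quad\pi:TR(N)\to N,\quad\pi(\overline\phi)=\phi(1),$$
where the bar denotes the class in $T$. We have $(S_i\phi)(f)=(f(y)S_i\phi)(1)$, so Lemma \ref{lem-S}(ii) gives
\begin{equation}\label{eq-Sphi}
(S_i\phi)(f)=(f\partial_i)\,\phi(1)\qquad(\phi\in R(N)).
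\end{equation}

\medskip\noindent{\it Step 3: $\iota$ and $\pi$ are weak isomorphisms.} If $\iota(m)=0$, then $y^\beta m\in p\M$ for all $\beta$. By Lemma \ref{lem-S}(i) and (iii), $Wm=0$.

Let $\phi\in RT(\M)$, and choose $m$ with $\overline m=\phi(x^\beta)$. By \eqref{eq-Sphi} and Lemma \ref{lem-S}(ii), $S_iy^\beta\phi=\iota(S_im)$. So $W\phi\subset\iota(\M)$ by Lemma \ref{lem-S}(iii).

If $\phi\in R(N)$ and $\phi(1)=0$, then $S_i\phi=0$ by \eqref{eq-Sphi}. Hence $W\overline\phi=0$ by Lemma \ref{lem-S}(ii).

Finally, let $v\in N$ and $g\in A$. The map $f\mapsto(fg\partial_i)v$ belongs to $R(N)$, because $N$ is local. Its value at $1$ is $(g\partial_i)v$. So the image of $\pi$ contains $WN$.

\medskip\noindent{\it Step 4: $T$ and $R$ preserve weak isomorphisms.} Both functors preserve trivial modules, $T$ is right exact, and $R$ is left exact.

Let $u:\M\to\M'$ be a weak isomorphism. Then the cokernel of $T(u)$ is trivial. If $T(u)\overline m=0$, then $u(S_im)=S_iu(m)=0$. By Lemma \ref{lem-S}(ii), $W\overline m$ lies in the image of the trivial module $\ker u$. So $WW\overline m=0$, and therefore $W\overline m=0$.

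Let $u:N\to N'$ be a weak isomorphism. Then the kernel of $R(u)$ is trivial. Let $Q$ be its cokernel. By Step 3, $TR(u)$ is a weak isomorphism, so its cokernel $T(Q)$ is trivial. Then $RT(Q)$ is trivial, and by Step 3 so is $Q$.

\medskip
Thus $T$ and $R$ descend to the quotient categories, where they are mutually inverse by Step 3.
\end{proof}

\begin{remark}
Every automorphism of $D$ acts on $\cS$, and hence gives an autoequivalence of $\overline\cL$. In particular, local $W_n$-modules admit Fourier transforms in any subset of the variables.
\end{remark}

\section{Blocks and injective modules of $\B$}

\subsection{Reduction to Rudakov's category}

If $P$ is a simple weight $D$-module, then $P\otimes L(\lambda)$ is a simple $\U$-module, and it determines $P$ and $\lambda$. For $\lambda\neq\omega_n$ put
$$L(P,\lambda)=T(P\otimes L(\lambda))^\red .$$
By Theorem \ref{th-loc}, these modules are simple and pairwise non-isomorphic. By \eqref{eq-T} and Theorem \ref{th-simple}, they are exactly the nontrivial simple objects of $\B$.

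Let $\nu\in(\C/\Z)^n$ and $s\in\C/\Z$. We denote by $\B_{\nu,s}$ the subcategory of $\B$ whose modules have composition factors $L(P(\nu,J),\lambda)$ with $\lambda_1\in s$. In $\B_{0,0}$ we also allow the factor $\C$. The weights of modules in $\B_{\nu,s}$ lie in $\nu+(s,\dots,s)+\Z^n$.

\begin{definition}
Let $I$ be a finite set, and let $\mathcal K$ be $\cO_s$ or $\overline\cO_s$. An object of $\Cube_I(\mathcal K)$ is a family $(N_J)_{J\subset I}$ of objects of $\mathcal K$ with morphisms
$$u_i:N_J\to N_{J\cup\{i\}},\qquad v_i:N_{J\cup\{i\}}\to N_J\qquad(i\in I\setminus J),$$
such that morphisms with different indices commute and $u_iv_i=\zeta$, $v_iu_i=\zeta$.
\end{definition}

Put $h_i=p_iy_i+x_i\partial_i\in\U$. Let $\cC_{\nu,s}\subset\cS$ consist of the modules of finite length on which the $h_i$ are diagonalizable and whose composition factors are $P(\nu,J)\otimes L(\lambda)$ with $\lambda_1\in s$.

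\begin{theorem}\label{th-cube}
We have $\overline\B=\bigoplus_{\nu,s}\overline\B_{\nu,s}$ and
$$\overline\B_{\nu,s}\simeq\overline\cC_{\nu,s}\simeq\Cube_{\Int(\nu)}(\overline\cO_s).$$
\end{theorem}

\begin{proof}
Let $\M\in\cS$ be reduced and put $N=T(\M)^\red$. We first show that $N$ has finite length with composition factors in $\B$ if and only if $\M$ has finite length with composition factors of the form $P\otimes L(\lambda)$, where $P$ is a simple weight module.

Assume either condition. By Theorem \ref{th-loc}, both modules have finite filtrations whose quotients are trivial or are simple of the stated form. It remains to control the trivial quotients. Let $X_1,\dots,X_r$ be the monomial fields in $W^{-1}$, $W^1$ and $W^2$. They generate $W$, so $v\mapsto(X_1v,\dots,X_rv)$ is injective on $N$ and on $\M$.

The generalized weight spaces of $N$ with nonzero weights are finite-dimensional. The one of weight zero embeds in a finite sum of these. So the trivial quotients for $N$ are finite-dimensional. Similarly, the generalized eigenspaces of the Euler field on $\M$ are $D$-modules. Those with nonzero eigenvalue have finite length, with simple weight modules as factors. The one with eigenvalue zero embeds in a finite sum of these. This proves the claim.

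Suppose that these conditions hold. Since $h_i-\theta(x_i\partial_i)=(p_i-\partial_i)y_i$, the field $x_i\partial_i$ acts on $T(\M)$ as $h_i$. The nilpotent part of $h_i$ is an endomorphism of $\M$, and our functor sends it to the nilpotent part of $x_i\partial_i$ on $N$. The functor is faithful on reduced modules. So $N$ is a weight module if and only if the $h_i$ are diagonalizable on $\M$.

We now decompose $\M$ according to the classes modulo $\Z$ of the eigenvalues of the $y_ip_i$ and of the $x_i\partial_i$. Together with Lemma \ref{lem-local}, this gives the direct sum decomposition and the first equivalence.

For the second, apply Proposition \ref{prop-weyl} to $\M\in\cC_{\nu,s}$. Each $\M_J$ is a $W$-module in $\cO_s$. The $h_i$ are diagonalizable exactly when $\eta_i=-\zeta$ for all $i$. Putting $u_i=p_i$ and $v_i=-y_i$, we obtain $\cC_{\nu,s}\simeq\Cube_{\Int(\nu)}(\cO_s)$. Finally, $\M$ is reduced if and only if all $\M_J$ are reduced.
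\end{proof}

\subsection{Injective modules in Rudakov's category}

Let $\mathfrak a=W^{-1}\oplus W^0$ be the Lie algebra of affine vector fields. It acts on the space $A_{\leq1}$ of polynomials of degree at most one. We define the $\mathfrak a$-modules
$$E(\lambda)=V_\lambda\otimes{\det}^{-1}\ \ (\lambda\text{ not exceptional}),\qquad E(\omega_k)=\Lambda^{k+1}(A_{\leq1})\otimes{\det}^{-1},$$
where $W^{-1}$ acts by zero on $V_\lambda$ and on $\det$. We integrate them to the universal cover of the affine group, with the convention $gf=f\circ g^{-1}$ on $A_{\leq1}$.

Let $\mathcal Y$ be the affine scheme of all $\phi\in\C[[x]]^n$ whose Jacobian $\Delta$ at the origin is nonzero. Its ring of functions $\C[\mathcal Y]$ is generated by $\Delta^{-1}$ and the Taylor coefficients of $\phi$. The Lie algebra $W$ acts on functions by $(XF)(\phi)=-dF_\phi(X\phi)$. In particular, $-\partial_i$ acts as the total derivative. This action commutes with that of the affine group by $\phi\mapsto g\circ\phi$. Put
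$$\nabla(\lambda)=\{F\in\Delta^{-\lambda_1}\C[\mathcal Y]\otimes E(\lambda)\mid F(g\circ\phi)=gF(\phi)\},\qquad I(\lambda)=\nabla(\lambda)[\log\Delta].$$
Both are $W$-modules, because $X(\log\Delta)$ is a regular function invariant under the affine group. The module $\nabla(\lambda)$ is a weight module, and $\zeta$ acts on $I(\lambda)$ as $-\partial/\partial\log\Delta$.

\begin{lemma}\label{lem-injO}
The module $I(\lambda)$ is a union of submodules from $\cO$, and
$$\dim\Hom_W(N,I(\lambda))=[N:L(\lambda)]\qquad\text{for all }N\in\cO .$$
\end{lemma}

\begin{proof}
Each $\phi$ is uniquely of the form $g\circ\psi$, where $g$ is affine and $\psi$ lies in the prounipotent group $G_1=\{x+O(x^2)\}$. The ring $\C[G_1]$ is the graded dual $U(W^{\geq1})^\vee$. Restriction to $G_1$ therefore gives
\begin{equation}\label{eq-nabla}
\nabla(\lambda)\simeq U(W^{\geq1})^\vee\otimes E(\lambda)
\end{equation}
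as $W^{\geq0}$-modules, where $W^{\geq1}$ acts on the first factor only. So $W^{\geq0}$ is locally finite on $I(\lambda)$, which proves the first claim.

Put $\widehat E=E(\lambda)[\tau]$, where $X\tau=-\operatorname{div}X$ for $X\in\mathfrak a$. Evaluation at $\phi=x$, with $\log\Delta\mapsto\tau$, is an $\mathfrak a$-linear map $I(\lambda)\to\widehat E$. By \eqref{eq-nabla}, it identifies $I(\lambda)$ with the space of $\mathfrak a$-linear maps $U(W)\to\widehat E$ that kill almost all graded components of $U(W^{\geq1})$. Hence
$$\Hom_W(N,I(\lambda))=\Hom_{\mathfrak a}(N,\widehat E)\qquad(N\in\cO).$$

We compute $\Ext$ in the category of $\mathfrak a$-modules that are locally finite over $\gl_n$. It suffices to prove that $\dim\Hom_{\mathfrak a}(L(\mu),\widehat E)=\delta_{\lambda\mu}$ and $\Ext^1(L(\mu),\widehat E)=0$ for all $\mu$.

The module $\widehat E$ is injective among locally finite $\gl_n$-modules, and $M(\mu)$ is induced from $\gl_n$ to $\mathfrak a$. So $\Ext^i(M(\mu),\widehat E)=0$ for $i>0$, and
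$$\Hom_{\mathfrak a}(M(\mu),\widehat E)=\Hom_{\gl_n}(V_\mu\otimes{\det}^{-1},E(\lambda)).$$
This settles the case of non-exceptional $\mu$.

For $\mu=\omega_j$, use the resolution $0\to M(\omega_0)\to\dots\to M(\omega_j)$ of $L(\omega_j)$, and apply $\Hom_{\mathfrak a}(-,\widehat E)$. If $\lambda$ is not exceptional, the resulting complex is zero. Let $\lambda=\omega_k$. Then only $M(\omega_k)$ and $M(\omega_{k+1})$ can contribute, each with a one-dimensional space. For $k<n$ the differential between these spaces is nonzero, because
$$\sum_i\partial_i(x_i\wedge w)=(n-k)\,1\wedge w\qquad\text{for }w\in\Lambda^k(V_{\varepsilon_1}).$$
So the complex is acyclic for $j\neq k$, and is $\C$ in degree $0$ for $j=k$.
\end{proof}

\subsection{Injective modules in $\B$}

For $P=P(\nu,J)$ and $\lambda\neq\omega_n$, put
$$\mathcal I(P,\lambda)=\bigcap_i\ker(\eta_i+\zeta)\subset\widetilde P(\nu,J)\otimes I(\lambda),\qquad\mathcal F(P,\lambda)=T(\mathcal I(P,\lambda)).$$

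This construction is geometric. The operator $p_i-\partial_i$ is the total derivative with respect to $y_i$. So an element of $\mathcal F(P,\lambda)$ is the class of a twisted horizontal form
$$F(y,j^\infty_y\phi)\,dy_1\wedge\dots\wedge dy_n$$
on the space of jets of \'etale maps $\phi:\C^n\to\C^n$, taken modulo exact forms. The Lie algebra $W$ acts by changes of the variable $y$. For example, if $\Int(\nu)=\emptyset$, then
$$\mathcal I(P,\lambda)=\big(y^\nu\C[y^{\pm1}]\otimes\nabla(\lambda)\big)\big[\log(y_1\cdots y_n\Delta)\big].$$

\begin{theorem}\label{th-inj}
The injective envelope of $L(P,\lambda)$ in $\Ind\B$ is $\mathcal F(P,\lambda)^+$. It equals $\mathcal F(P,\lambda)$, except possibly when $P=\C[y_1,\dots,y_n]$ and $\lambda\in\Z^n$.
\end{theorem}

\begin{proof}
Write $\mathcal I$ and $\mathcal F$ for the two modules, and let $s$ be the class of $\lambda_1$. The module $\mathcal I$ is a union of objects of $\cC_{\nu,s}$. For $\M\in\cC_{\nu,s}$, formula \eqref{eq-injD} gives
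$$\Hom_\U(\M,\mathcal I)=\Hom_\U(\M,\widetilde P(\nu,J)\otimes I(\lambda))=\Hom_W(\M_J,I(\lambda)).$$
By Lemma \ref{lem-injO}, this space has dimension $[\M:P\otimes L(\lambda)]$. As $\lambda\neq\omega_n$, it follows that $\mathcal I^W=0$.

The functor $T$ is right exact and commutes with direct limits. So by \eqref{eq-T}, the weight module $\mathcal F$ lies in $\Ind\B$. So does $\mathcal F^+$, by Lemma \ref{lem-plus}(ii) and the finite generation of $W$.

Let $N\in\B$, and let $\M$ be the reduced module that corresponds to $N^\red$. By Lemma \ref{lem-plus}(i), formula \eqref{eq-hom} and Theorem \ref{th-loc},
$$\Hom_W(N,\mathcal F^+)=\Hom_{\overline\cL}(N,\mathcal F)=\Hom_{\overline\cS}(\M,\mathcal I)=\Hom_\U(\M,\mathcal I).$$
Hence $\dim\Hom_W(N,\mathcal F^+)=[N:L(P,\lambda)]$. A left exact functor whose dimension is additive is exact. So $\mathcal F^+$ is injective in $\Ind\B$, and its socle is $L(P,\lambda)$.

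If $P\neq\C[y]$, then some $p_i$ is bijective on $\mathcal I$, so $\partial_i$ is bijective on $\mathcal F$. If $P=\C[y]$ and $\lambda\notin\Z^n$, then $\mathcal F$ has no weight in $\Z^n$. In both cases $\mathcal F^+=\mathcal F$ by Lemma \ref{lem-plus}(ii).
\end{proof}

\subsection{Blocks}

\begin{theorem}\label{th-blocks}
We have $\B=\bigoplus_{\nu,s}\B_{\nu,s}$, and each $\B_{\nu,s}$ is indecomposable. If $\lambda\notin\Z^n$, then $L(P,\lambda)=T(P,\lambda)$.
\end{theorem}

\begin{proof}
Let $P=P(\nu,J)$ and $\lambda\notin\Z^n$. Then $L(P,\lambda)=T(P,\lambda)^\red$. Either $T(P,\lambda)$ has no weight in $\Z^n$, or $\nu_1\neq0$ and $\partial_1$ acts on it bijectively. In both cases it is reduced. This proves the last claim.

An extension of two nontrivial simple modules is reduced. By Theorem \ref{th-cube}, it splits if they lie in different categories $\B_{\nu,s}$. Let $L\in\B_{\nu,s}$ be simple, with $(\nu,s)\neq(0,0)$. If $L$ has a weight in $\Z^n$, then $s\neq0$ and $\nu_1\neq0$, so $\partial_1$ is bijective on $L$. Thus Lemma \ref{lem-plus}(ii) applies to $L$ and to its restricted dual, and $\Ext^1(\C,L)=\Ext^1(L,\C)=0$. This gives the direct sum decomposition.

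For indecomposability, we link simple modules by indecomposable ones. Let $i\in\Int(\nu)\setminus J$, and let $Q$ be obtained from $P(\nu,J)$ by replacing the $i$th factor with $\C[y_i^{\pm1}]$. For $\lambda\neq\omega_n$, the module $Q\otimes L(\lambda)$ is reduced and indecomposable. It links $L(P(\nu,J),\lambda)$ with $L(P(\nu,J\cup\{i\}),\lambda)$.

It remains to vary $\lambda$. Write $W^{\geq1}=V_{\varepsilon_1}\oplus K$ as a $\gl_n$-module, with $V_{\varepsilon_1}\subset W^1$. For non-exceptional $\mu$, formula \eqref{eq-nabla} gives
$$\ch\nabla(\mu)=\sum_\lambda\,[S(K)\otimes V_\lambda:V_\mu]\,\ch M(\lambda).$$
The module $K$ contains $S^m(V_{\varepsilon_1})$ for every $m\geq2$. So $S(K)$ contains $V_{\mathbf m}$ for every integral weight $\mathbf m$ with $m_1>\dots>m_n\geq2$.

Given dominant $\lambda,\lambda'$ with $\lambda-\lambda'\in\Z^n$, choose such weights $\mathbf m,\mathbf m'$ for which $\mu=\lambda+\mathbf m=\lambda'+\mathbf m'$ is not exceptional. Then $L(\lambda)$ and $L(\lambda')$ both occur in $\nabla(\mu)$. So they occur in a weight module $N\in\cO$ with simple socle $L(\mu)$. The module $P\otimes WN$ is reduced and indecomposable. It links $L(P,\lambda)$ with $L(P,\lambda')$ when $\lambda,\lambda'\neq\omega_n$. For $\lambda'=\omega_n$, the module $N$ itself lies in $\B$ and links $\C$ with $L(\mu)=L(\delta,\mu)$.
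\end{proof}

\section{Extensions of tensor modules}

In this section $n\geq2$, and $\lambda,\mu$ are dominant weights with $\lambda\notin\Z^n$ and $\kappa=\mu-\lambda\in\Z^n$. Thus no $\lambda_i$ is an integer. For $\lambda\neq\mu$ we put
$$e(\lambda,\mu)=\dim\Ext^1_\cO(M(\lambda),M(\mu)).$$

\begin{lemma}\label{lem-kunneth}
The dimension of $\Ext^1_\B\big(T(P(\nu,J),\lambda),T(P(\nu,J'),\mu)\big)$ is
\begin{itemize}
\item[(i)] $e(\lambda,\mu)$, if $J=J'$ and $\lambda\neq\mu$;
\item[(ii)] $1$, if $\lambda=\mu$ and either $J$ and $J'$ differ by one element or $\Int(\nu)=\emptyset$;
\item[(iii)] $0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
We use Theorem \ref{th-cube}. If $J\neq J'$, an extension of cubes is given by a morphism $M(\lambda)\to M(\mu)$ placed on an edge from $J$ to $J'$. If $J=J'$, it is an extension in $\cO$, on which $\zeta$ must vanish when $\Int(\nu)\neq\emptyset$. This condition is automatic for $\lambda\neq\mu$. A self-extension of $M(\lambda)$ is induced from its top graded component. So the self-extensions form a one-dimensional space, and $\zeta\neq0$ on the non-split ones.
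\end{proof}

\begin{theorem}\label{th-ext}
Let $\lambda\neq\mu$. If $|\kappa|=1$, then
$$e(\lambda,\mu)=[V_{2\varepsilon_1-\varepsilon_n}\otimes V_\lambda:V_\mu].$$
If $|\kappa|\neq1$, then $e(\lambda,\mu)=1$ in the following cases, and $e(\lambda,\mu)=0$ in all others:
\begin{itemize}
\item[(a)] $\kappa=2\varepsilon_1$ and $\lambda_2=\dots=\lambda_n$;
\item[(b)] $\kappa=2\varepsilon_n$ and $\lambda_1=\dots=\lambda_{n-1}$;
\item[(c)] $n=2$, $|\lambda|=0$, and $\kappa=(3,-1)$ or $\kappa=(-1,3)$;
\item[(d)] $n=2$, $|\lambda|=0$, $\kappa=(1,1)$ and $\lambda\neq(\frac12,-\frac12)$.
\end{itemize}
\end{theorem}

The classes in (b) are the analogues, for twisted densities, of the second cocycle of \cite{LO}. The proof occupies the next two subsections.

\subsection{The cocycle equations}

Write $T(\lambda)=T(\C[y],\lambda)=A\otimes V_\lambda$ and $d=|\kappa|$. By Lemma \ref{lem-kunneth}, $e(\lambda,\mu)=\dim\Ext^1_\B(T(\lambda),T(\mu))$. The restricted dual of $T(\lambda)$ is $M(\lambda^\vee)$, where $\lambda^\vee=(1-\lambda_n,\dots,1-\lambda_1)$. Hence
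\begin{equation}\label{eq-dual}
e(\lambda,\mu)=e(\mu^\vee,\lambda^\vee).
\end{equation}
This duality reverses the order of the coordinates of $\kappa$.

Among $\gl_n$-semisimple modules, $T(\mu)$ is coinduced from the $W^{\geq0}$-module $V_\mu$. By Shapiro's lemma, the extensions are therefore given by the $\gl_n$-linear maps $c:W^{\geq1}\otimes T(\lambda)\to V_\mu$ such that
\begin{equation}\label{eq-cocycle}
c([X,Z],w)=c(X,Zw)-c(Z,Xw).
\end{equation}
They are taken modulo the coboundaries $c(X,w)=b(Xw)$, where $b:T(\lambda)\to V_\mu$ is $\gl_n$-linear.

For $d\leq0$ there are no nonzero maps $c$. For any $\gl_n$-module $V$, $w\in V$ and $\beta_j\geq1$, we have in $A\otimes V$
\begin{equation}\label{eq-surj}
x_j^{\beta_j+1}\partial_j\,(x^{\beta-\beta_j\varepsilon_j}\otimes w)=(\beta_j+1)\,x^\beta\otimes E_{jj}w .
\end{equation}
Since $E_{jj}$ is invertible on $V_\lambda$, for $d\geq1$ the map $b$ is determined by its coboundary. For $d=1$, condition \eqref{eq-cocycle} is empty, and $W^1=V_{2\varepsilon_1-\varepsilon_n}\oplus V_{\varepsilon_1}$. This proves the theorem for $d\leq1$. From now on $d\geq2$.

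Let $\widetilde V$ be the Verma module over $\gl_n$ with highest weight vector $v$ of weight $\lambda$, and let $\mathfrak n$ be the span of the $E_{ij}$ with $i>j$. Let $\gamma$ be a functional on $W^{\geq1}\otimes A$ supported in weight $\kappa$. It extends uniquely from $W^{\geq1}\otimes A\otimes v$ to an $\mathfrak n$-invariant functional $\tilde\gamma$ on $W^{\geq1}\otimes A\otimes\widetilde V$. We call $\gamma$ a \emph{solution} if $\tilde\gamma$ satisfies \eqref{eq-cocycle}. We call it \emph{integrable} if $\tilde\gamma$ factors through $V_\lambda$, that is, if
$$\gamma\circ E_{i+1,i}^{\lambda_i-\lambda_{i+1}+1}=0\qquad(1\leq i<n).$$
Projection to the highest weight line of $V_\mu$ identifies the cocycles $c$ with the integrable solutions.

In the same way, the coefficient of $x^\kappa$ (zero if $\kappa\notin\N^n$) extends to an $\mathfrak n$-invariant functional $\tilde b$ on $A\otimes\widetilde V$. The formula $\tilde\gamma_0(X,w)=\tilde b(Xw)$ defines a solution $\gamma_0$, and every coboundary is a multiple of $\gamma_0$. Conversely, suppose that $\gamma_0$ is integrable. Then \eqref{eq-surj}, applied to the kernel of $\widetilde V\to V_\lambda$, shows that $\tilde b$ factors through $V_\lambda$. So $\gamma_0$ is a coboundary. Therefore \emph{$e(\lambda,\mu)$ is the dimension of the image of the integrable solutions in the space of all solutions modulo $\C\gamma_0$.}

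For a monomial field $X\in W^{\geq1}$ of weight $\wt X$, put $\la X\ra=\gamma(X,x^{\kappa-\wt X})$ if $\kappa-\wt X\in\N^n$, and $\la X\ra=0$ otherwise. We extend this linearly. Let $X$ and $Z=x^\alpha\partial_j$ be monomial fields in $W^{\geq1}$ such that $\beta=\kappa-\wt X-\wt Z$ lies in $\N^n$. Put $X*Z=\tilde\gamma(X,Z(x^\beta\otimes v))$. Using \eqref{eq-tensor}, and moving the $E_{ij}$ with $i>j$ off $v$ by invariance, we obtain
\begin{equation}\label{eq-star}
X*Z=\Big(\beta_j+\alpha_j\lambda_j-(\alpha_j+\beta_j)\sum_{i>j}\alpha_i\Big)\la X\ra-\sum_{i>j}\alpha_i\,\la[x_i\partial_j,X]\ra .
\end{equation}
By $\mathfrak n$-invariance, $\gamma$ is a solution if and only if
\begin{equation}\label{eq-pair}
\la[X,Z]\ra=X*Z-Z*X
\end{equation}
for all such pairs. We refer to \eqref{eq-pair} as the equation of the pair $(X,Z)$.

Since $W^1$ generates $W^{\geq1}$, a solution that vanishes on the quadratic fields is zero. The value $\la Z\ra_0$ of $\gamma_0$ is the coefficient of $\la X\ra$ in \eqref{eq-star}, taken with $\beta=\kappa-\wt Z$.

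Put $S=\{j\mid\kappa_j>0\}$, and $Z_j=x_j^{\kappa_j+1}\partial_j$ for $j\in S$. We say that a monomial field \emph{involves} $j$ if it contains $x_j$ or $\partial_j$. If $X$ does not involve $j$, the equation of $(X,Z_j)$ expresses $(\kappa_j+1)\lambda_j\la X\ra$ as a multiple of $\la Z_j\ra$. Thus
\begin{equation}\label{eq-involve}
\la Z_j\ra=0\ \Longrightarrow\ \la X\ra=0\text{ for all }X\text{ not involving }j .
\end{equation}

Finally we record some equations in two variables. For indices $a<b$, put
$$k=\kappa_a,\quad l=\kappa_b,\quad F_{ij}=\la x_a^ix_b^j\partial_a\ra,\quad G_{ij}=\la x_a^ix_b^j\partial_b\ra,$$
and suppose that the other coordinates of $\kappa$ vanish. All the fields in the pairs below lie in $W^{\geq1}$. If $i+i'\leq k$ and $j+j'\leq l+2$, the pair $(x_a^ix_b^j\partial_b,x_a^{i'}x_b^{j'}\partial_b)$ gives
\begin{equation}\label{eq-GG}
(j'-j)G_{i+i',j+j'-1}=(l+2-j-j'+j'\lambda_b)G_{ij}-(l+2-j-j'+j\lambda_b)G_{i'j'}.
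\end{equation}
If $i+m\leq k+1$ and $j\leq l+1$, the pair $(x_a^m\partial_a,x_a^ix_b^j\partial_b)$ gives
\begin{equation}\label{eq-FG}
iG_{i+m-1,j}=(l+1-j+j\lambda_b)F_{m0}-(k+1-m-i+m\lambda_a)G_{ij}.
\end{equation}
If $k,l\geq1$, the pairs $(x_ax_b\partial_a,x_ax_b\partial_b)$, $(x_b^2\partial_a,x_a^2\partial_b)$ and $(x_a^2\partial_a,x_ax_b\partial_a)$ give
\begin{align}
G_{12}-F_{21}&=(l-2+\lambda_b)F_{11}-(\lambda_a-1)G_{11}+G_{02},\label{eq-P1}\\
2G_{12}-2F_{21}&=(l-1)F_{02}+(k-1)G_{20}+4G_{11}-2F_{20},\label{eq-P2}\\
F_{21}&=(k+1+2\lambda_a)F_{11}-(\lambda_a-1)F_{20}.\label{eq-P3}
\end{align}
If $k\geq2$ and $l\geq0$, the pair $(x_ax_b\partial_a,x_a^2\partial_b)$ gives
\begin{equation}\label{eq-P4}
2G_{21}-F_{30}=lF_{11}-(\lambda_a-1)G_{20}+2G_{11}-F_{20}.
\end{equation}

\subsection{Solution of the equations}

Let $\gamma$ be a solution. We put $\epsilon_{ab}=1$ if $a>b$, and $\epsilon_{ab}=0$ otherwise.

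\bigskip\noindent{\it Case 1: $\kappa\notin\N^n$.}

Here $\gamma_0=0$. If $\gamma\neq0$, then $\kappa$ has exactly one negative coordinate, $\kappa_m=-1$. Only the fields $x^\alpha\partial_m$ with $\alpha_m=0$ can have nonzero values. By \eqref{eq-involve}, a quadratic field with nonzero value involves every index in $S$. So $|S|\leq2$.

Let $S=\{a,b\}$. As $\kappa_a+\kappa_b=d+1$, we may assume that $\kappa_a\geq2$. The only quadratic unknown is $t=\la x_ax_b\partial_m\ra$. The pairs $(x_a^2\partial_m,x_bx_m\partial_m)$ and $(x_ax_b\partial_m,x_ax_m\partial_m)$ give
$$2\epsilon_{am}t=\la x_a^2x_b\partial_m\ra=(\lambda_m-\epsilon_{am}+\epsilon_{bm})t .$$
So $t=0$.

Let $S=\{a\}$. The only quadratic unknown is $t=\la x_a^2\partial_m\ra$. If there is a third index $c$, the pair $(x_a^2\partial_m,x_ax_c\partial_c)$ gives $(\lambda_c-\epsilon_{ac})t=0$, so $t=0$.

Now let $n=2$. By \eqref{eq-dual} we may assume that $\kappa=(d+1,-1)$. Equation \eqref{eq-GG} with $j=0$, $j'=1$ reads $G_{i+i',0}=\lambda_2G_{i0}$ for $i\geq2$, $i'\geq1$. If $d\geq3$, then $\lambda_2G_{20}=G_{40}=\lambda_2^2G_{20}$, so $\gamma=0$. If $d=2$, there are just two equations, namely $G_{30}=\lambda_2G_{20}$ and, by \eqref{eq-FG}, $G_{30}=-\lambda_1G_{20}$. They have a nonzero solution exactly when $|\lambda|=0$. It is integrable, because no weight of $W\otimes A$ has a coordinate less than $-1$. Together with \eqref{eq-dual}, this gives (c).

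\bigskip\noindent{\it Case 2: $\kappa\in\N^n$ and $|S|\geq2$.}

We have $\la Z_j\ra_0=(\kappa_j+1)\lambda_j\neq0$. Subtracting a multiple of $\gamma_0$, we make $\la Z_j\ra=0$ for one $j\in S$. By \eqref{eq-involve}, the same then holds for all $j\in S$. So every field with nonzero value involves all the indices in $S$.

Let $a,b\in S$ be distinct, let $c$ be a third index, and put $m=\kappa_c+1$. The pairs $(x_ax_b\partial_c,x_c^{m+1}\partial_c)$ and $(x_ax_b\partial_b,x_bx_c^m\partial_c)$ give
$$\lambda_c\la x_ax_b\partial_c\ra=\la x_ax_bx_c^m\partial_c\ra=m(\lambda_c-\epsilon_{bc})\la x_ax_b\partial_b\ra+\epsilon_{bc}\la x_ax_b\partial_c\ra .$$
Hence, using also the symmetry in $a$ and $b$,
\begin{equation}\label{eq-three}
\la x_ax_b\partial_c\ra=m\la x_ax_b\partial_b\ra=m\la x_ax_b\partial_a\ra .
\end{equation}
So $\gamma$ is determined by its values on the quadratic fields that involve two indices. In particular, $\gamma=0$ if $|S|\geq3$.

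Let $S=\{a,b\}$ with $a<b$. Then $F_{i0}=G_{0j}=0$. By \eqref{eq-dual} we may assume that $k\geq l$.

Suppose first that $k\geq2$. Fix $i$ with $2\leq i\leq k$, and put $g_j=G_{ij}$. Equation \eqref{eq-GG} with $i'=0$ reads
$$(j'-j)g_{j+j'-1}=(l+2-j-j'+j'\lambda_b)g_j .$$
For $(j,j')=(0,l+2)$, $(1,l+1)$ and $(0,2)$ we obtain
$$g_{l+1}=\lambda_bg_0,\qquad lg_{l+1}=(l+1)\lambda_bg_1,\qquad2g_1=(l+2\lambda_b)g_0 .$$
Thus $lg_0=(l+1)g_1$. If $g_0\neq0$, then $2\lambda_b=-l(l-1)/(l+1)$. As $\lambda_b\neq0$, this forces $l\geq2$, and then $2\lambda_b\notin\Z$. But now $(j,j')=(2,2)$ gives $g_2=0$, and $(1,2)$ gives $g_1=0$, a contradiction.

So $G_{i0}=G_{i1}=0$ for $2\leq i\leq k$. By \eqref{eq-FG} with $m=k$ we have $G_{k1}=-k\lambda_aG_{11}$, so $G_{11}=0$. Next, \eqref{eq-P4} gives $F_{11}=0$. Then \eqref{eq-P1} and \eqref{eq-P2} give $(l-1)F_{02}=0$, and for $l=1$ we have $F_{02}=0$ by definition. Hence $\gamma=0$.

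Suppose now that $k=l=1$. Then $G_{20}=F_{02}=0$, and \eqref{eq-GG} gives $G_{12}=2\lambda_bG_{11}$. Eliminating $G_{12}$ and $F_{21}$ from \eqref{eq-P1}--\eqref{eq-P3}, we get
$$(\lambda_b-1)G_{11}=(\lambda_a+1)F_{11},\qquad(\lambda_b-1)F_{11}=(\lambda_a+1)G_{11}.$$
Since $\lambda_a-\lambda_b\in\N$, this is equivalent to $F_{11}=-G_{11}$ and $(\lambda_a+\lambda_b)G_{11}=0$.

If $n\geq3$, then $F_{11}=G_{11}$ by \eqref{eq-three}, so $\gamma=0$. If $n=2$, the only remaining pair is $(x_1^2\partial_1,x_2^2\partial_2)$, and its equation holds. So there is one solution modulo $\gamma_0$ when $|\lambda|=0$, and none otherwise. It is integrable for weight reasons if $\lambda_1-\lambda_2\geq2$.

The remaining weight is $\lambda=(\frac12,-\frac12)$. Here the value of $\gamma\circ E_{21}^2$ on $x_1^2\partial_2\otimes x_1$ is
$$2G_{02}-4F_{11}+4G_{11}-2F_{20}.$$
This equals $8G_{11}\neq0$ for our solution, and $8(\lambda_2-\lambda_1+1)=0$ for $\gamma_0$. So no integrable solution lies outside $\C\gamma_0$. This gives (d).

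\bigskip\noindent{\it Case 3: $\kappa=d\varepsilon_j$.}

By \eqref{eq-dual} we may assume that $j<n$. The quadratic unknowns are
$$u=\la x_j^2\partial_j\ra,\qquad w_c=\la x_jx_c\partial_c\ra,\qquad t_c=\la x_j^2\partial_c\ra\qquad(c\neq j).$$
Put $z_c=\la x_j^2x_c\partial_c\ra$, and let $c,c'\neq j$ be distinct. The pairs $(x_jx_c\partial_c,x_jx_{c'}\partial_{c'})$, $(x_j^2\partial_j,x_jx_c\partial_c)$ and $(x_j^2\partial_c,x_c^2\partial_c)$ give
\begin{gather*}
(\lambda_{c'}-\epsilon_{jc'})w_c=(\lambda_c-\epsilon_{jc})w_{c'},\\
z_c=(\lambda_c-\epsilon_{jc})u+\epsilon_{jc}t_c-(d-2+2\lambda_j)w_c,\\
z_c=\lambda_ct_c+2\epsilon_{jc}w_c .
\end{gather*}
For $\gamma_0$ we have $w_c=\lambda_c-\epsilon_{jc}\neq0$. So we may assume that all $w_c$ vanish. Then $t_c=u$ and $z_c=\lambda_cu$, and $\gamma$ is determined by $u$.

Let $d\geq3$. Apply \eqref{eq-GG} with $a=j$ and $b=n$. The index pairs $(2,0),(1,1)$ give $G_{30}=(1+\lambda_n)u$. The index pairs $(2,0),(1,2)$ and $(3,0),(0,2)$ give $\lambda_nG_{20}=G_{31}=\lambda_nG_{30}$. As $G_{20}=u$, we obtain $u=0$.

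Let $d=2$. Three more types of pairs have total weight $\kappa$. The equation of $(x_j^2\partial_c,x_cx_{c'}\partial_{c'})$ holds identically. The pairs $(x_jx_c\partial_{c'},x_jx_{c'}\partial_c)$ and $(x_j^2\partial_c,x_jx_c\partial_j)$ give
$$(\lambda_c+\epsilon_{jc})u=(\lambda_{c'}+\epsilon_{jc'})u,\qquad\la x_j^3\partial_j\ra=(\lambda_j+2\lambda_c+2\epsilon_{jc})u .$$
So a solution with $u\neq0$ exists if and only if $\lambda_c+\epsilon_{jc}$ does not depend on $c\neq j$. For $1<j<n$ this would give $\lambda_1+1=\lambda_n$, contrary to dominance. So the condition is $j=1$ and $\lambda_2=\dots=\lambda_n$.

This solution is integrable. For $i\geq2$, the values of $\gamma\circ E_{i+1,i}$ on monomials are $w_{i+1}-w_i$, $t_{i+1}-t_i$ and $z_{i+1}-z_i$, all of which vanish. For $i=1$ the condition is empty for weight reasons, unless $\lambda_1=\lambda_2$. In that case it reads $2w_2-u+t_2=0$ and $3z_2=\la x_1^3\partial_1\ra$, and both hold. This gives (a), and (b) follows from \eqref{eq-dual}. Theorem \ref{th-ext} is proved. \qed

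\subsection{Main Theorem}

For $(\nu,s)\neq(0,0)$, every module in $\B_{\nu,s}$ is reduced, so $\B_{\nu,s}=\overline\B_{\nu,s}$. Theorems \ref{th-cube}, \ref{th-inj} and \ref{th-blocks} and Lemma \ref{lem-kunneth} now give the following description of $\B$.

\begin{theorem}\label{th-main}
Let $n\geq1$, and let $\B$ be the category of bounded weight $W_n$-modules of finite length.
\begin{itemize}
\item[(i)] The blocks of $\B$ are the categories $\B_{\nu,s}$, where $(\nu,s)\in(\C/\Z)^n\times\C/\Z$.
\item[(ii)] For $(\nu,s)\neq(0,0)$, the block $\B_{\nu,s}$ is equivalent to $\Cube_{\Int(\nu)}(\overline\cO_s)$. The same holds for the quotient of $\B_{0,0}$ by the trivial modules.
\item[(iii)] The injective envelope of a nontrivial simple module $L(P,\lambda)$ is the module $\mathcal F(P,\lambda)$ of twisted forms on the jet space modulo exact forms. If $P=\C[y_1,\dots,y_n]$ and $\lambda\in\Z^n$, this module is to be replaced with $\mathcal F(P,\lambda)^+$.
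\item[(iv)] Let $n\geq2$ and $s\neq0$. The vertices of the Ext-quiver of $\B_{\nu,s}$ are the pairs $(J,\lambda)$, where $J\subset\Int(\nu)$ and $\lambda$ is dominant with $\lambda_1\in s$. There is one arrow $(J,\lambda)\to(J',\lambda)$ whenever $J$ and $J'$ differ by one element, and there is one loop at each vertex if $\Int(\nu)=\emptyset$. For $\lambda\neq\mu$ there are $e(\lambda,\mu)$ arrows $(J,\lambda)\to(J,\mu)$, with $e(\lambda,\mu)$ given by Theorem \ref{th-ext}. There are no other arrows.
\end{itemize}
\end{theorem}

\end{document}
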